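\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CL}{C\!L}
\newcommand{\dimv}{\operatorname{\mathbf{dim}}}
\newcommand{\dv}[2]{{\begin{smallmatrix}#1\\#2\end{smallmatrix}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}

\begin{document}

\title{Commutative Ladders of Finite Type via Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Escolar and Hiraoka proved that commutative ladders of length at most four are
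representation-finite, and determined their Auslander-Reiten quivers. We give an
elementary proof that treats all orientations and all fields at once. At most eight
reflections, each replacing one vector space by a kernel or a cokernel, turn any ladder
of length four into the tree $\E_8$, and each reflection loses at most one
indecomposable. Finiteness thus follows from linear algebra alone. We then obtain all
the Auslander-Reiten quivers from one rule: they are the Hasse diagrams of an explicit
order on the positive roots of the Euler form.
\end{abstract}

\noindent\textbf{Keywords} Commutative Ladder, Persistence Module, Reflection Functor,
Auslander-Reiten Quiver

\section{Introduction}\label{sec:introduction}
A zigzag persistence module is summarized by its barcode, because a quiver of type
$\A_n$ has only finitely many indecomposable representations \cite{cd,gabriel}. A
morphism between two such modules is a representation of a commutative ladder. The main
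theorem of Escolar and Hiraoka \cite[Theorem 3]{eh} says that ladders of length
$n\leq4$ are still representation-finite, and gives their Auslander-Reiten quivers.
These quivers are the domains of their generalized persistence diagrams.

In this paper, we give a short and self-contained proof of both parts of that theorem.

\subsection{Motivations}
The proof in \cite{eh} builds the Auslander-Reiten quiver one almost split sequence at a
time, and finiteness is known only when the construction stops. It is written out for
one ladder of length three, which has $30$ indecomposables. The other orientations, and
the much larger ladders of length four, need separate computations. One can instead
appeal to general theorems (see Section \ref{sec:related}), but their proofs are
substantial. For such a basic fact about persistence, we would like a proof that can be
checked in full by hand, starting from the definition of a representation.

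\subsection{Approach}
Consider a commutative square of vector spaces. After splitting off copies of one simple
representation, the space at its sink is spanned by the images of its two neighbors. It
can then be recovered from their pullback, so we may keep the pullback in its place:
\begin{equation}\label{eq:square}
\begin{tikzcd}[sep=small]
\circ\rar & \bullet\\
\circ\rar\uar & \circ\uar
\end{tikzcd}
\qquad\rightsquigarrow\qquad
\begin{tikzcd}[sep=small]
 & \circ & \\
\circ\rar & \bullet\uar\rar & \circ
\end{tikzcd}
\end{equation}
The commutativity relation has disappeared. If we apply this move or its dual to the two
end squares of a ladder of length four, all orientations give the same commutative
hexagon with two leaves attached. Five more moves of this kind give the tree $\E_8$. A
reader who grants Gabriel's theorem can stop there for finiteness. We also settle $\E_8$
by the same move, so that no classification is assumed.

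\subsection{Main Results}
Over an arbitrary field and for every orientation, we obtain the following.
\begin{enumerate}[(i)]
\item Ladders of length $n\leq4$ are representation-finite (Theorem
\ref{theorem:finite}). The proof uses no Auslander-Reiten theory, no homological algebra
and no list of indecomposables.
\item The vertices and arrows of their Auslander-Reiten quivers are given by a closed
rule on dimension vectors (Theorem \ref{theorem:ar}). Only this part uses $\Ext$ groups,
together with three textbook facts on irreducible morphisms.
\end{enumerate}

Section \ref{sec:preliminaries} fixes notation. We state the theorems in Section
\ref{sec:statements}, introduce reflections in Section \ref{sec:reflections}, and apply
them to $\E_8$ in Section \ref{sec:e8}. The proofs of the theorems are in Sections
\ref{sec:proof1} and \ref{sec:proof2}.

\subsection{Related Works}\label{sec:related}
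The representation type of ladders is covered by the classifications of posets
\cite{loupias} and of triangular matrix algebras \cite{lsi,lsk}. It also follows from
Bongartz's criterion \cite{bongartz}, by which an algebra with a preprojective component
and a weakly positive Tits form is representation-finite; this rests on Auslander-Reiten
theory. Asashiba, Escolar, Hiraoka and Takeuchi \cite{aeht} decompose ladder modules by
an algorithm on block matrices.

Closest to our argument is the known derived equivalence between $K\A_2\otimes K\A_4$
and $K\E_8$; see Ladkani \cite{ladkani} and Lenzing and de la Pe\~na \cite{lp}. It gives
finiteness when combined with Gabriel's theorem and Happel's description of the derived
category \cite{happel}. A related fact is that the cluster algebra of
$\mathrm{Gr}(3,8)$ has type $\E_8$ \cite{scott}. Thus the appearance of $\E_8$ is not
new. Neither is our move, which is the reflection of Bernstein, Gel'fand and Ponomarev
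\cite{bgp}, as extended to algebras in \cite{apr,bb}. Our contribution is a single short
chain of reflections that serves every orientation and makes tilting theory and derived
categories unnecessary.

The argument for $\E_8$ is a variant of that in \cite{bgp}, using a subadditive function
in the sense of \cite{hpr}. The proof of Theorem \ref{theorem:ar} adapts standard
arguments on directing modules \cite{bongartz,ringel} and on bypasses of arrows
\cite{chr}. For completeness we include the converse for $n\geq5$, where the
construction is due to Buchet and Escolar \cite{be}.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Bound Quivers and Ladders}
Let $K$ be a field. A \emph{bound quiver} $A$ is a finite quiver with a finite list of
relations, each a linear combination of paths of positive length with a common source
and target. A representation $M$ consists of finite dimensional spaces $M_v$ at the
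vertices and linear maps on the arrows that satisfy the relations. Its dimension vector
is $\dimv M=(\dim M_v)_v$. We write $S(v)$ for the simple representation at $v$, and we
count indecomposables up to isomorphism.

Paths are composed from left to right, and $[uvw]$ denotes the path $u\to v\to w$. If a
relation equates an arrow, up to sign, with a path not containing it, we \emph{delete}
the arrow and the relation, and substitute for the arrow in the other relations. This
does not change the category of representations.

\begin{definition}
Let $\tau_n$ be an orientation of the path graph on $1,\dots,n$. The \emph{commutative
ladder} $\CL(\tau_n)$ has vertices $x_i,y_i$ and arrows $x_i\to y_i$ for
$1\leq i\leq n$. For each arrow $i\to j$ of $\tau_n$, it also has arrows $x_i\to x_j$
and $y_i\to y_j$ and the relation $[x_ix_jy_j]=[x_iy_iy_j]$.
\end{definition}

\begin{definition}
We call a bound quiver \emph{directed} if its indecomposables form a finite list
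$X_1,\dots,X_N$ with $\End X_i=K$ and $\Hom(X_j,X_i)=0$ for $i<j$.
\end{definition}

\subsection{Auslander-Reiten Quivers}
A morphism $f$ is \emph{irreducible} if it is not a section or a retraction, but in any
factorization $f=h\circ g$ either $g$ is a section or $h$ is a retraction. Following
\cite{eh}, the \emph{Auslander-Reiten quiver} has the indecomposables as vertices, and
an arrow $X\to Y$ whenever there is an irreducible morphism from $X$ to $Y$. The
following facts hold for every finite dimensional algebra
\cite[Sections V.1 and V.5]{ars}. They are not used in the proof of finiteness.
\begin{enumerate}[(F1)]
\item An irreducible morphism is injective or surjective.
\item If $Y$ is projective, there is an arrow $X\to Y$ exactly when $X$ is a summand of
$\rad Y$.
\item If $Y$ is not projective, there is an indecomposable $Y'$, its Auslander-Reiten
translate, such that there is an arrow $X\to Y$ exactly when there is an arrow
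$Y'\to X$.
\end{enumerate}

\section{Representations of Commutative Ladders}
\subsection{Representation Type and Auslander-Reiten Quivers}\label{sec:statements}

\begin{theorem}\label{theorem:finite}
For $n\leq4$ and every orientation $\tau_n$, the ladder $\CL(\tau_n)$ is directed. In
particular, it is representation-finite.
\end{theorem}

For integer vectors $d,e$ indexed by the vertices of $\CL(\tau_n)$, put
\[
\chi(d,e)=\sum_v d_ve_v\;-\sum_{u\to v\text{ in }\CL(\tau_n)}d_ue_v
\;+\sum_{i\to j\text{ in }\tau_n}d_{x_i}e_{y_j}.
\]
A \emph{positive root} is a vector $d\geq0$ with $\chi(d,d)=1$. Two vectors are
\emph{comparable} if $d\leq e$ or $e\leq d$ entrywise. For distinct positive roots,
write
\[
d\lhd e\quad\Longleftrightarrow\quad
\text{$d$ and $e$ are comparable and $\chi(d,e)>0$.}
\]

\begin{theorem}\label{theorem:ar}
For $n\leq4$ and every orientation $\tau_n$, the map $\dimv$ is a bijection from the
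indecomposables of $\CL(\tau_n)$ to the positive roots. The Auslander-Reiten quiver has
an arrow $d\to e$ if and only if $d\lhd e$ and there is no longer chain
$d\lhd\dots\lhd e$ of positive roots.
\end{theorem}

The figures in \cite[Appendix A]{eh} record the dimension vectors of the indecomposables
and the arrows between them. Theorem \ref{theorem:ar} specifies exactly these data, so
we do not redraw them all. For example, for the orientation $1\to2$, with vectors
written as $\dv{y_1\,y_2}{x_1\,x_2}$, the rule gives
\[
\begin{tikzcd}[sep=small]
 & \dv{11}{00}\drar & & \dv{00}{01}\drar & & \dv{10}{10}\drar & \\
\dv{01}{00}\urar\drar & & \dv{11}{01}\urar\rar\drar & \dv{11}{11}\rar
 & \dv{10}{11}\urar\drar & & \dv{00}{10}\\
 & \dv{01}{01}\urar & & \dv{10}{00}\urar & & \dv{00}{11}\urar &
\end{tikzcd}
\]
The bound on the length is sharp \cite{be,eh,lsk}.

\begin{theorem}\label{theorem:infinite}
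For $n\geq5$ and every orientation $\tau_n$, the ladder $\CL(\tau_n)$ is
representation-infinite.
\end{theorem}

\subsection{Reflections of Bound Quivers}\label{sec:reflections}
Let $v$ be a sink of a bound quiver $A$, with incoming arrows $\alpha_i:u_i\to v$.
Suppose that the relations ending at $v$ are
\[
\sum_i\pi_{ij}\,\alpha_i=0\qquad(j=1,\dots,\ell),
\]
where $\pi_{ij}$ is a linear combination, possibly zero, of paths of positive length
from a vertex $z_j$ to $u_i$.

\begin{definition}
The \emph{reflection} $\sigma A$ at $v$ is obtained by replacing each $\alpha_i$ with an
arrow $\beta_i:v\to u_i$, adding arrows $\gamma_j:z_j\to v$, and replacing the relations
ending at $v$ with
\[
\gamma_j\,\beta_i=\pi_{ij}\qquad\text{for all $i,j$.}
\]
For a representation $M$ of $A$, let $\alpha_M:\bigoplus_iM_{u_i}\to M_v$ be the map
given by the $\alpha_i$. The representation $\sigma M$ of $\sigma A$ agrees with $M$
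away from $v$, and $(\sigma M)_v=\Ker\alpha_M$. The $\beta_i$ act by the projections,
and $\gamma_j$ acts by $(\pi_{ij})_i$, which lands in $\Ker\alpha_M$ by the $j$th
relation.
\end{definition}

\begin{lemma}\label{lemma:reflection}
Let $M,N$ be indecomposables of $A$ other than $S(v)$. Then $\alpha_M$ is surjective,
$\Hom(M,S(v))=0$, and the functor $\sigma$ gives a bijection
$\Hom(M,N)\to\Hom(\sigma M,\sigma N)$.
\end{lemma}
\begin{proof}
A complement to the image of $\alpha_M$ splits off from $M$ as a sum of copies of
$S(v)$. Hence $\alpha_M$ is surjective, and so $\Hom(M,S(v))=0$. Now let $g$ be a
morphism between the restrictions of $M$ and $N$ to the vertices other than $v$. Since
$\alpha_M$ is surjective, $g$ extends to a morphism $M\to N$ if and only if
$\bigoplus_ig_{u_i}$ maps $\Ker\alpha_M$ into $\Ker\alpha_N$. This is also the condition
for $g$ to extend to $\sigma M\to\sigma N$, because $g$ already commutes with the
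$\pi_{ij}$. Both extensions are unique.
\end{proof}

In particular, $\sigma M$ is indecomposable, and $\sigma M\simeq\sigma N$ implies
$M\simeq N$.

Reflection at a source is the dual construction. Arrows $\alpha_i:v\to u_i$ and
relations $\sum_i\alpha_i\pi_{ij}=0$ are replaced by arrows $\beta_i:u_i\to v$ and
$\gamma_j:v\to z_j$ and relations $\beta_i\gamma_j=\pi_{ij}$. The space $M_v$ is
replaced by the cokernel of $M_v\to\bigoplus_iM_{u_i}$. The dual of Lemma
\ref{lemma:reflection} holds, with $\Hom(S(v),M)=0$.

If a sink has two arrows and a single relation $\pi_1\alpha_1=\pi_2\alpha_2$, we change
the sign of $\beta_2$, so that the new relations read $\gamma\beta_i=\pi_i$. This is the
pullback in (\ref{eq:square}). At a source we likewise obtain a pushout.

Follow an indecomposable through a sequence of reflections. It is \emph{lost} at the
first step where its current image is the simple representation at the vertex being
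reflected. If there is no such step, it \emph{survives}.

\begin{lemma}\label{lemma:directed}
If no indecomposable of $A$ survives some finite sequence of reflections, then $A$ is
directed.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:reflection}, each step loses at most one indecomposable $X$, and
$\End X=K$. Let $Y$ be lost later than $X$. Then $\Hom(Y,X)=0$ if $X$ is lost at a sink,
and $\Hom(X,Y)=0$ if $X$ is lost at a source. List first those lost at sinks, in order
of loss, and then those lost at sources, in reverse order.
\end{proof}

\subsection{Reflections of $\E_8$}\label{sec:e8}
We first apply this method to the tree $\E_8$. We label its vertices by weights $w_v$:
\[
\begin{tikzcd}[sep=small]
 & & & & 68\dar[dash] & & \\
29\rar[dash] & 57\rar[dash] & 84\rar[dash] & 110\rar[dash] & 135\rar[dash]
 & 91\rar[dash] & 46
\end{tikzcd}
\]
At every vertex $u$, the weights of the neighbors add up to $2w_u-1$. This is at most
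$(2-\varepsilon)w_u$, where $\varepsilon=1/135$.

\begin{proposition}\label{proposition:e8}
For any orientation of $\E_8$, without relations, there is a finite sequence of
reflections that no indecomposable survives.
\end{proposition}
\begin{proof}
We can reverse a single arrow $u\to v$ by reflecting once at every vertex on the side of
$v$, always choosing a current sink. So we may assume that every vertex is a sink or a
source. Reflecting at all the sinks then reverses every arrow; call this a round.

Suppose that $M$ survives $N\geq2$ rounds, and let $M^k$ be its image after $k$ rounds.
Put $m_k=\sum_u w_u\dim M^k_u$, where $u$ runs over the sinks after $k$ rounds. For
$k\geq1$ the spaces of $M^k\neq0$ at the sources embed in sums of those at the sinks, so
$m_k>0$. If $v$ is reflected in round $k<N$, then round $k+1$ leaves it alone, and the
surjectivity in Lemma \ref{lemma:reflection} gives
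\[
\dim M^{k+1}_v+\dim M^{k-1}_v=\sum_{u\text{ adjacent to }v}\dim M^k_u .
\]
Multiplying by $w_v$ and summing, we get $m_{k+1}+m_{k-1}\leq(2-\varepsilon)m_k$. Hence
the ratios $r_k=m_{k+1}/m_k$ satisfy $r_1\leq2-\varepsilon$ and
\[
r_k\leq2-\varepsilon-1/r_{k-1}\leq r_{k-1}-\varepsilon\qquad(2\leq k<N).
\]
Thus $0<r_{N-1}\leq2-(N-1)\varepsilon$, and $N\leq270$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:finite}}\label{sec:proof1}
Extension by zero is a full embedding of the representations of a ladder into those of a
longer one, so let $n=4$. By Lemma \ref{lemma:directed} and Proposition
\ref{proposition:e8}, it suffices to transform the ladder into $\E_8$ by reflections.
Reading the ladder backwards if necessary, we assume that its middle arrows point from
$2$ to $3$.

\medskip\noindent\textbf{Step 1: the end squares.}
If $3\to4$, reflect at the sink $y_4$. If $4\to3$, reflect at the source $x_4$. Call the
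reflected vertex $q$, and call the other vertex of the fourth column $q'$. As in
(\ref{eq:square}), the two sides of the square that do not meet $q$ become composites
through $q$, and we delete them. In both cases, what remains of the square is a path
$x_3\to q\to y_3$ in place of the arrow $x_3\to y_3$, with a leaf $q'$ attached to $q$.
No relation involves $q'$. Reflecting at $q'$ if necessary, we may assume $q'\to q$.

In the same way, the left square becomes a path $x_2\to p\to y_2$ with a leaf $p'$
attached to $p$. Writing $s,c,a,t$ for $x_2,x_3,y_2,y_3$, we have reached
\[
\begin{tikzcd}[sep=1.5em]
p'\rar[dash] & p\rar & a\rar & t & \\
 & s\uar\rar & c\rar & q\uar & q'\lar
\end{tikzcd}
\qquad [spat]=[scqt].
\]
The direction of the edge between $p'$ and $p$ plays no role.

\medskip\noindent\textbf{Step 2: the hexagon.}
Reflecting at the sink $t$ gives
\[
\begin{tikzcd}[sep=1.5em]
p'\rar[dash] & p\rar & a & \\
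 & s\uar\rar\dar & t\uar\dar & \\
 & c\rar & q & q'\lar
\end{tikzcd}
\qquad [spa]=[sta],\quad [scq]=[stq].
\]
Next reflect at the source $s$. Its three arrows are reversed, the two relations produce
arrows $s\to a$ and $s\to q$, and the new relations are
\begin{align*}
[psa]&=[pa], & [tsa]&=-[ta], & [csa]&=0,\\
[psq]&=0, & [tsq]&=-[tq], & [csq]&=[cq].
\end{align*}
Deleting the four arrows on the right-hand sides leaves a tree:
\[
\begin{tikzcd}[sep=1.5em]
p'\rar[dash] & p\drar & & a & \\
 & t\rar & s\urar\drar & & \\
 & c\urar & & q & q'\lar
\end{tikzcd}
\qquad [csa]=0,\quad [psq]=0.
\]

\medskip\noindent\textbf{Step 3: the zero relations.}
Reflect at $a$, $q$ and $q'$ in this order; each is a sink when its turn comes. In each
case one new relation lets us delete an arrow:
\[
\begin{array}{c|l|l|c}
\text{sink} & \text{new arrows} & \text{new relations} & \text{deleted}\\ \hline
a  & c\to a\to s            & [cas]=[cs]             & c\to s\\
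q  & p\to q\to s,\ \ q\to q' & [pqs]=[ps],\ \ [pqq']=0 & p\to s\\
q' & p\to q'\to q           & [pq'q]=[pq]            & p\to q
\end{array}
\]
No relation is left, and the quiver is
\[
\begin{tikzcd}[sep=1.5em]
 & & & & t\dar & & \\
p'\rar[dash] & p\rar & q'\rar & q\rar & s & a\lar & c\lar
\end{tikzcd}
\]
This is $\E_8$. \qed

\subsection{Proofs of Theorems \ref{theorem:ar} and \ref{theorem:infinite}}
\label{sec:proof2}
Let $n\leq4$. The indecomposable projective $P(v)$ of the ladder has $K$ at each vertex
reachable from $v$, with identity maps, and $\Hom(P(v),M)=M_v$. One checks at each
vertex that
\[
0\longrightarrow\bigoplus_z P(z)\longrightarrow\bigoplus_{v\to u}P(u)
\longrightarrow P(v)\longrightarrow S(v)\longrightarrow0
\]
is exact, where $z$ runs over the sinks of the squares with source $v$, and the first
map is given by their relations. Hence $\Ext^i=0$ for $i>2$, and
\begin{equation}\label{eq:euler}
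\chi(\dimv M,\dimv N)=\sum_{i=0}^2(-1)^i\dim\Ext^i(M,N)
\end{equation}
holds for simple $M$, and then for all $M$ by additivity.

For indecomposables, write $X\prec Y$ if there is a nonempty chain of nonzero
non-isomorphisms between indecomposables leading from $X$ to $Y$. By Theorem
\ref{theorem:finite}, this is a strict partial order on a finite set.

\begin{lemma}\label{lemma:ext}
Let $X$ and $Y$ be indecomposable.
\begin{enumerate}[(i)]
\item If $0\to X\to E\to Y\to0$ is exact and does not split, then $X\prec Z\prec Y$ for
every indecomposable summand $Z$ of $E$.
\item If $\dimv X$ and $\dimv Y$ are comparable, then $\Ext^2(Y,X)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The component $X\to Z$ is not invertible, since the sequence does not split. If it
were zero, $Z$ would map isomorphically onto a summand of $Y$, hence onto $Y$, and the
sequence would split. So $X\prec Z$, and dually $Z\prec Y$.

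(ii) Suppose that $\dimv Y\leq\dimv X$. Let $\Omega$ be the kernel of a projective cover
$P\to Y$. If $\Ext^2(Y,X)=\Ext^1(\Omega,X)$ is nonzero, then by (i) we have $X\prec Z$
for an indecomposable summand $Z$ of $\Omega$. This $Z$ has a nonzero map to a summand
$P(v)$ of $P$. But $Y_v\neq0$, so $X_v\neq0$, and we obtain the contradiction
$X\prec Z\preceq P(v)\preceq X$. The case $\dimv X\leq\dimv Y$ is dual, using an
injective envelope of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ar}]
Let $X,Y$ be indecomposables with comparable dimension vectors. By Lemma
\ref{lemma:ext}, $\Ext^2(X,Y)=0$, and at most one of $\Hom(X,Y)$ and $\Ext^1(X,Y)$ is
nonzero. So (\ref{eq:euler}) gives
\begin{equation}\label{eq:hom}
\dim\Hom(X,Y)=\max\{0,\chi(\dimv X,\dimv Y)\}.
\end{equation}

\emph{Vertices.} Taking $Y=X$ shows that $\dimv X$ is a positive root. If
$\dimv X=\dimv Y$, then (\ref{eq:hom}) gives nonzero maps in both directions, so
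$X\simeq Y$.

Conversely, let $d\geq0$ be nonzero, and list the indecomposables $X_1,\dots,X_N$ as in
Theorem \ref{theorem:finite}. Choose $M=\bigoplus_iX_i^{k_i}$ of dimension vector $d$
with $(k_1,\dots,k_N)$ lexicographically least. If two summands $X,Y$ of $M$ had a
nonsplit extension $E$, then by Lemma \ref{lemma:ext}(i) they would be distinct, and
replacing $X\oplus Y$ by $E$ would lower this sequence. Hence $\Ext^1(M,M)=0$, and
\begin{equation}\label{eq:positive}
\chi(d,d)\geq\dim\End M\geq1.
\end{equation}
If $d$ is a root, then $\End M=K$ and $M$ is indecomposable.

\emph{Arrows.} Say that $Y$ \emph{covers} $X$ if $X\prec Y$ with nothing in between. In
that case there is a nonzero map $f:X\to Y$, and it is irreducible. Indeed, if $f$
factors through $W$, some indecomposable summand $Z$ of $W$ has nonzero components
$X\to Z$ and $Z\to Y$. Then $Z$ is isomorphic to $X$ or $Y$, so one of these components
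is invertible.

Conversely, suppose that some arrow $X\to Y$ is not a cover, and choose one with $Y$
minimal. Then $Y$ covers some $Z$ with $X\prec Z$, so there is also an arrow $Z\to Y$.
If $Y$ is not projective, (F3) gives arrows $Y'\to X$ and $Y'\to Z$. The second is not a
cover, which contradicts minimality. So $Y$ is projective, and by (F2), $X$ and $Z$ are
distinct summands of $\rad Y$. Now $\rad P(x_i)$ is indecomposable, since it consists of
copies of $K$ and identity maps on a connected support. Thus $Y=P(y_i)$, and $X,Z$ are
$P(y_{i-1})$ and $P(y_{i+1})$ in some order. All their subrepresentations are
projective, so any nonzero map from an indecomposable to a subrepresentation of $Z$ is
injective. Hence $X\prec Z$ forces $X$ to embed in $Z$, whereas their supports are
disjoint.

The arrows are therefore exactly the covers. By (\ref{eq:hom}),
$\dimv X\lhd\dimv Y$ implies $X\prec Y$. By (F1) and (\ref{eq:hom}), every cover
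satisfies $\dimv X\lhd\dimv Y$. So $\prec$ is the transitive closure of $\lhd$, and the
theorem follows.
\end{proof}

\begin{remark}
The positive roots can be listed by starting from the unit vectors $\delta_v$ and adding
one unit vector at a time. Indeed, for a positive root $d$ we have
$\sum_vd_v\bigl(\chi(d,\delta_v)+\chi(\delta_v,d)\bigr)=2$, so some term is positive.
For that $v$, the vector $d'=d-\delta_v\geq0$ has $\chi(d',d')\leq1$. By
(\ref{eq:positive}), it is zero or a root.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theorem:infinite}]
We state the construction of \cite{be} in a form that fits every orientation. A
representation of the ladder is a morphism from its bottom row to its top row. For
$1\leq i\leq3\leq j\leq5$, let $\I[i,j]$ be the representation of $\tau_n$ with $K$ at
$i,\dots,j$ and identity maps. A morphism between two of these nine intervals is a
scalar on their overlap, subject to one condition at each end where the endpoints
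differ. For left endpoints $i<i'$, the condition allows a nonzero scalar in exactly one
direction, which depends only on the arrow between $i'-1$ and $i'$. This orders the
three left endpoints totally, and the same holds on the right. We can therefore name the
intervals $J_{kl}$, $0\leq k,l\leq2$, so that $\Hom(J_{kl},J_{k'l'})$ is $K$ if
$k\leq k'$ and $l\leq l'$, and is zero otherwise.

Let $T$ be the nilpotent Jordan block of size $m$, and consider
\[
\begin{bmatrix}1&1\\1&T\end{bmatrix}:
J_{01}^m\oplus J_{10}^m\longrightarrow J_{12}^m\oplus J_{21}^m .
\]
An endomorphism of this representation consists of four $m\times m$ matrices, one for
each interval. The three identity blocks force them to be equal, and the fourth block
makes them commute with $T$. The endomorphism ring is thus the local ring $K[T]$, and we
obtain a different indecomposable for each $m\geq1$.
\end{proof}

\section{Concluding Remarks}
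We have derived the finiteness of short commutative ladders from one operation, the
exchange of a surjection for its kernel, together with its dual. The order in which the
indecomposables are lost shows that there are no cycles of morphisms, and this reduces
the Auslander-Reiten quivers to arithmetic with $\chi$. In particular, the persistence
diagram of \cite{eh} is a function on the positive roots of $\chi$, and neither its
domain nor the arrows on it depend on the coefficient field.

\end{document}
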